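\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp inequalities for the differences of bounded sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the discrete versions of the inequalities of Bernstein, Bohr--Favard and Kolmogorov in the supremum norm. Given a positive integer $k$ and $0<\sigma<\pi$, we look for the least constants in
\[
\|\nabla^k x\|_{\ell^\infty(\Z)}\leq B_k(\sigma)\|x\|_{\ell^\infty(\Z)}
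\quad\text{and}\quad
\|x\|_{\ell^\infty(\Z)}\leq F_k(\sigma)\|\nabla^k x\|_{\ell^\infty(\Z)},
\]
where the spectrum of $x$ lies in $[-\sigma,\sigma]$ in the first inequality and avoids $(-\sigma,\sigma)$ in the second. We find both constants, together with extremal sequences, for every $k$ and every $\sigma$. They are series of Favard type, weighted by an infinite product over a Beatty sequence. By the same comparison argument, we show that the least constant in $\|\nabla^kx\|\leq C\|x\|^{1-k/n}\|\nabla^nx\|^{k/n}$ is $\sqrt2$ whenever $n\geq6$ is even and $k\leq n-3$ is odd. Finally, we deduce the optimal bounds for $\|(T-I)^{\pm k}\|$ when $T$ is an invertible isometry of a Banach space with spectrum in an arc symmetric about the real axis.
\end{abstract}

\maketitle

\section{Introduction}

Given a bounded sequence $x:\Z\to\mathbb{C}$, one often needs to compare its size with the size of its differences $\nabla^kx$, where $\nabla x(j)=x(j+1)-x(j)$. The available information is typically a restriction on the frequencies of $x$, or a bound for a difference of higher order. In $\ell^2(\Z)$, Plancherel's theorem gives the optimal estimates at once. In the supremum norm, which we denote by $\|\cdot\|$, two questions remain: What are the best constants? Which sequences attain them?

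For bounded functions on $\R$ the answers are classical. Bernstein \cite{Bernstein} proved that $\|f^{(k)}\|\leq\sigma^k\|f\|$ if the spectrum of $f$ lies in $[-\sigma,\sigma]$. Bohr \cite{Bohr} for $k=1$, and Favard \cite{Favard} for all $k$, proved that
\begin{equation}\label{eq:Favard}
\|f\|\leq\Bigg(\frac4\pi\sum_{m\text{ odd}}\frac{\chi(m)^{k+1}}{m}\,(m\sigma)^{-k}\Bigg)\|f^{(k)}\|
\end{equation}
if the spectrum of $f$ avoids $(-\sigma,\sigma)$. Here and below, $m$ runs over the positive odd integers and $\chi(m)=(-1)^{(m-1)/2}$. Kolmogorov \cite{Kolmogorov} found the best bound for $\|f^{(k)}\|$ in terms of $\|f\|$ and $\|f^{(n)}\|$. The extremal functions are sinusoids in the first problem and iterated integrals of square waves in the other two.

We now turn to sequences. The \emph{spectrum} of $x\in\ell^\infty(\Z)$ is the support of the distribution $\sum_jx(j)e^{-ij\xi}$ on $\R/2\pi\Z$. For $0<\sigma<\pi$, let $B_k(\sigma)$ and $F_k(\sigma)$ be the least constants such that
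\begin{align}
\|\nabla^kx\|&\leq B_k(\sigma)\|x\| &&\text{whenever the spectrum of $x$ lies in $[-\sigma,\sigma]$},\label{eq:defB}\\
\|x\|&\leq F_k(\sigma)\|\nabla^kx\| &&\text{whenever the spectrum of $x$ avoids $(-\sigma,\sigma)$}.\label{eq:defF}
\end{align}
Since $\Z$ has no dilations, each value of $\sigma$ poses a different problem. One can interpolate $x$ by an entire function of exponential type and use the inequalities in \cite[Chapter 11]{Boas}, or by a broken line and use \eqref{eq:Favard}. This gives
\begin{equation}\label{eq:old}
\Big(2\sin\frac\sigma2\Big)^k\leq B_k(\sigma)\leq\frac{(2\sin(\sigma/2))^k}{\cos(\sigma/2)}
\qquad\text{and}\qquad F_1(\sigma)\leq\frac{\pi}{2\sigma}.
\end{equation}
These upper bounds are attained when a continuous extremal function happens to fit the lattice, for instance when $k=1$ and $\pi/\sigma$ is an even integer. We are not aware of a published determination of $B_k(\sigma)$ or $F_k(\sigma)$ for general $\sigma$.

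Our first two results solve both problems. For $0<\omega<\pi$, define
\begin{equation}\label{eq:P}
P_\omega(z)=\prod_{l=1}^\infty\Big(1-\frac{z^2}{m_l^2}\Big),
\qquad m_l=2\Big\lfloor\frac{\pi l}{\omega}\Big\rfloor+1,
\end{equation}
so that $m_l$ is an odd integer nearest to $2\pi l/\omega$, and put
\begin{equation}\label{eq:H}
H_\omega(\theta)=\frac4\pi\sum_{m\text{ odd}}\frac{P_\omega(m)}{m}\sin m\theta .
\end{equation}
This series, and those in the next two theorems, converge absolutely.

\begin{theorem}\label{thm:Bernstein}
Let $k\geq1$ and $0<\sigma<\pi$. Then
\begin{equation}\label{eq:B}
B_k(\sigma)=\frac4\pi\sum_{m\text{ odd}}\frac{\chi(m)^{k+1}}{m}\,P_{\pi-\sigma}(m)\Big(2\sin\frac{m\sigma}{2}\Big)^{k}.
\end{equation}
Equality in \eqref{eq:defB} holds for $x(j)=H_{\pi-\sigma}\big(\sigma(j-k/2)-(k-1)\pi/2\big)$.
\end{theorem}

\begin{theorem}\label{thm:Favard}
Let $k\geq1$ and $0<\sigma<\pi$. Then
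\begin{equation}\label{eq:F}
F_k(\sigma)=\frac4\pi\sum_{m\text{ odd}}\frac{\chi(m)^{k+1}}{m}\,P_{\sigma}(m)\Big(2\sin\frac{m\sigma}{2}\Big)^{-k},
\end{equation}
where the terms with $P_\sigma(m)=0$ are omitted. Equality in \eqref{eq:defF} holds for the sequence $x(j)$ obtained by multiplying the term of index $m$ in this series by $\cos(m\sigma j)$.
\end{theorem}

Compared with \eqref{eq:Favard}, the symbol of the derivative has been replaced by that of the difference, and the weight $P_\sigma(m)$ has appeared. This weight removes the harmonics of the square wave that sampling would move into the spectral gap. When $\sigma/\pi$ is rational, the extremal sequences are periodic. For example, if $k=1$ and $\sigma=2\pi/5$, the sequence in Theorem \ref{thm:Bernstein} is a multiple of $\sin(\sigma(j-1/2))$. Hence $B_1(2\pi/5)=\sqrt5-1$, which lies strictly between the bounds in \eqref{eq:old}.

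\begin{remark}\label{rem:asymptotics}
Suppose that $\sigma/\pi$ is irrational. As $k\to\infty$, we have
\[
B_k(\sigma)\sim\frac4\pi P_{\pi-\sigma}(1)\Big(2\sin\frac\sigma2\Big)^k,
\qquad
F_k(\sigma)\sim\frac4\pi P_{\sigma}(1)\Big(2\sin\frac\sigma2\Big)^{-k},
\]
and the product $B_k(\sigma)F_k(\sigma)$ tends to $4/\pi$.
\end{remark}

We prove Theorems \ref{thm:Bernstein} and \ref{thm:Favard} by comparing an arbitrary sequence with one that equioscillates as often as the problem allows. The difficulty is to construct such a sequence when its peaks cannot be equally spaced. The following positivity property makes this possible.

\begin{proposition}\label{prop:positive}
For every $0<\omega<\pi$, there exists a symmetric probability measure $\mu_\omega$ on $[-\omega/2,\omega/2]$ such that $P_\omega(z)=\int e^{izt}\,d\mu_\omega(t)$.
\end{proposition}

Thus $H_\omega$ is the convolution of $\mu_\omega$ with the square wave $\operatorname{sgn}\sin\theta$. It is the right function for three reasons:
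\begin{enumerate}
\item We have $|H_\omega|\leq1$, and $H_\omega$ agrees with the square wave at all points whose distance to $\pi\Z$ is at least $\omega/2$.
\item If we sample $H_\omega$ with step $\pi-\omega$, then every interval on which it agrees with the square wave contains a sample, and the spectrum of the resulting sequence lies in $[-(\pi-\omega),\pi-\omega]$.
\item If we sample $H_\omega$ with step $\omega$, then at most one sample falls between two consecutive such intervals, and the spectrum avoids $(-\omega,\omega)$.
\end{enumerate}
The closest precedent for Proposition \ref{prop:positive} known to us is the solution of the discrete Fej\'er problem and the periodic Tur\'an problem by Ivanov, Gorbachev and Rudomazina \cite{IGR,Ivanov}. It also rests on the positivity of the coefficients of a polynomial whose zeros are indexed by the integer parts of an arithmetic progression.

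Our third result concerns the least constant $C(n,k)$ such that
\begin{equation}\label{eq:defC}
\|\nabla^kx\|\leq C(n,k)\,\|x\|^{1-k/n}\,\|\nabla^nx\|^{k/n}\qquad\text{for all }x\in\ell^\infty(\Z),
\end{equation}
where $0<k<n$. This problem was studied by Ditzian \cite{Ditzian}, by Kaper and Spellman \cite{KS}, and by Kwong and Zettl \cite{KZ1,KZ2}. The constant agrees with Kolmogorov's for $k=n-1$, but it can be larger for other $k$. Apart from the case $k=n-1$, the exact values that we know of concern small $n$. We obtain the constant for a quarter of all pairs $(n,k)$, in the sense of density, together with a uniform bound.

\begin{theorem}\label{thm:Kolmogorov}
Let $n\geq6$, and suppose that $k=1$ or $3\leq k\leq n-3$. Then $C(n,k)\leq\sqrt2$. If in addition $n$ is even and $k$ is odd, then
\[
C(n,k)=\sqrt2,
\]
and equality in \eqref{eq:defC} holds for the $4$-periodic sequence $(\dots,1,1,-1,-1,\dots)$.
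\end{theorem}

The continuous inequalities have well-known forms for operators. Bernstein's inequality is equivalent to the theorem of Katsnelson, Sinclair and Browder that the norm of a Hermitian element of a Banach algebra equals its spectral radius (see \cite[Section 4]{Sodin}). For the other two inequalities, see \cite{BS} and \cite{CK}. In the same way, our results give sharp estimates for a single isometry.

\begin{theorem}\label{thm:operators}
Let $T$ be an invertible isometry of a complex Banach space $E$, let $k\geq1$, and let $0<\sigma<\pi$.
\begin{enumerate}
\item If the spectrum of $T$ lies in $\{e^{i\xi}:|\xi|\leq\sigma\}$, then $\|(T-I)^k\|\leq B_k(\sigma)$.
\item If the spectrum of $T$ lies in $\{e^{i\xi}:\sigma\leq|\xi|\leq\pi\}$, then $\|(T-I)^{-k}\|\leq F_k(\sigma)$.
\item If $n\geq6$ is even and $k\leq n-3$ is odd, then for all $v\in E$,
\[
\|(T-I)^kv\|\leq\sqrt2\,\|v\|^{1-k/n}\|(T-I)^nv\|^{k/n}.
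\]
\end{enumerate}
Each of these constants is attained for some $E$ and $T$.
\end{theorem}

Table \ref{table} records where the sharp constants can be found. We do not determine $C(n,k)$ for the other parities of $n$ and $k$, where sequences of other periods compete. For instance, if $n$ and $k$ are both even, the sequence in Theorem \ref{thm:Kolmogorov} only gives $C(n,k)\geq1$, whereas the $3$-periodic sequence $(\dots,1,-1,-1,\dots)$ gives $C(n,k)\geq(4/3)^{1-k/n}$.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
Inequality & On $\R$ & On $\Z$\\
\hline
Bernstein, all $k$ and $\sigma$ & \cite{Bernstein} & Theorem \ref{thm:Bernstein}\\
\hline
Bohr--Favard, all $k$ and $\sigma$ & \cite{Bohr,Favard} & Theorem \ref{thm:Favard}\\
\hline
Kolmogorov, $k=n-1$ or small $n$ & \cite{Kolmogorov} & \cite{Ditzian,KS,KZ1,KZ2}\\
\hline
Kolmogorov, $n\geq6$ even, $k\leq n-3$ odd & \cite{Kolmogorov} & Theorem \ref{thm:Kolmogorov}\\
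\hline
Kolmogorov, remaining pairs & \cite{Kolmogorov} & Open\\
\hline
\end{tabular}
\medskip
\caption{Sharp constants in the supremum norm.}\label{table}
\end{table}

\subsection{Organization of the paper}
In Section \ref{sec:comparison} we count sign changes to obtain a comparison principle that covers all three inequalities. In Section \ref{sec:spectral} we prove Proposition \ref{prop:positive} and use it to establish Theorems \ref{thm:Bernstein} and \ref{thm:Favard}. In Section \ref{sec:Kolmogorov} we prove Theorem \ref{thm:Kolmogorov} by applying the comparison principle to explicit trigonometric polynomials. Section \ref{sec:operators} contains the proof of Theorem \ref{thm:operators}.

\section{A comparison principle for sequences}\label{sec:comparison}

The argument in this section is a lattice version of Kolmogorov's comparison method \cite{Kolmogorov}. On $\R$, one translates the comparison function until it touches the given one. That is not possible on $\Z$, and we use a reflection instead.

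\subsection{Preliminaries: Profiles and sign changes}
We allow sequences to be defined on $\Z$ or on $\Z+\frac12$, and we work with the central difference
\[
Dy(t)=y(t+\tfrac12)-y(t-\tfrac12).
\]
It differs from $\nabla$ by a translation, which affects neither norms nor spectra. Fix $0<\sigma<\pi$ and write
\[
\lambda=2\sin\frac\sigma2,\qquad
\lambda_m=2\chi(m)\sin\frac{m\sigma}{2},\qquad
I_\omega=\Big[\frac\omega2,\pi-\frac\omega2\Big].
\]
Modulo $2\pi$, the frequency $m\sigma$ lies in $[-\sigma,\sigma]$ exactly when $|\lambda_m|\leq\lambda$, and it avoids $(-\sigma,\sigma)$ exactly when $|\lambda_m|\geq\lambda$.

A \emph{profile} is a function $H(\theta)=\sum_{m\text{ odd}}h_m\sin m\theta$ with real coefficients and $\sum|h_m|<\infty$. It is odd and satisfies $H(\pi-\theta)=H(\theta)$ and $H(\theta+\pi)=-H(\theta)$. We define
\[
\cD^kH(\theta)=\sum_{h_m\neq0}\lambda_m^kh_m\sin m\theta .
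\]
Negative values of $k$ are allowed if the $\lambda_m$ in this sum are bounded away from zero. Checking one term at a time, we see that
\begin{equation}\label{eq:sampling}
e(t)=H(\theta_0+\sigma t)\quad\Longrightarrow\quad
D^ke(t)=\cD^kH\Big(\theta_0+\frac{k\pi}{2}+\sigma t\Big)\qquad(k\geq0).
\end{equation}

For a real $L$-periodic sequence $y$, let $S(y)$ be the number of its sign changes in one period, counted cyclically after deleting the zero terms. This number is even.

\begin{lemma}\label{lem:Rolle}
Let $y$ be real and $L$-periodic. Then $S(Dy)\geq S(y)$. If $y$ is an even sequence on $\Z$ with $y(0)=0$ and $y\not\equiv0$, then $S(Dy)\geq S(y)+2$.
\end{lemma}

\begin{proof}
If $t<t'$ and $y(t)\neq y(t')$, then $Dy$ has the sign of $y(t')-y(t)$ somewhere between $t$ and $t'$. Applying this to $S(y)$ points where $y$ alternates in sign gives the first claim.

For the second, let $a$ be the least positive integer with $y(a)\neq0$. We may assume that $y(a)=y(L-a)>0$. With $S=S(y)$, there are points $a=t_0<\dots<t_S\leq L-a$ such that $(-1)^iy(t_i)>0$. Along the list $0,t_0,\dots,t_S,L$, the sequence $y$ goes alternately up and down in $S+2$ steps. Hence $S(Dy)\geq S+2$.
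\end{proof}

The next lemma turns each of our hypotheses into a count of sign changes. Part (2) is the discrete form of the Sturm--Hurwitz theorem.

\begin{lemma}\label{lem:counts}
Suppose that $\sigma=2\pi d/L$ with positive integers $d$ and $L$. Let $y$ and $u$ be real $L$-periodic sequences with $\|u\|<1$, let $H$ be a profile, and let $e(t)=H(\theta_0+\sigma t)$.
\begin{enumerate}
\item If the spectrum of $y$ lies in $[-\sigma,\sigma]$, then $S(y)\leq2d$.
\item If the spectrum of $y$ avoids $(-\sigma,\sigma)$ and $y\not\equiv0$, then $S(y)\geq2d$.
\item If $H\geq1$ on $I_{\pi-\sigma}$, then $S(e-u)\geq2d$.
\item If $H\geq1$ on $I_\sigma$, then $S(e-u)\leq2d$ and $e-u\not\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $y$ is the restriction of a real trigonometric polynomial of degree at most $d$ in $2\pi t/L$, and such a polynomial changes sign at most $2d$ times in a period.

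For (2), suppose that $S=S(y)<2d$. Choose a point $\tau_i$ off the lattice at each sign change, and let $p(t)=\prod_{i=1}^S\sin(\pi(t-\tau_i)/L)$. Then $py$ has constant sign and is not identically zero. However, $p$ has degree $S/2<d$ in $2\pi t/L$, so the sum of $py$ over a period vanishes. This is a contradiction.

For (3), each closed interval $I_{\pi-\sigma}+i\pi$, $i\in\Z$, has length $\sigma$. It therefore contains a point $\theta_0+\sigma t$, and there $(-1)^i(e-u)(t)>0$. One period corresponds to $2d$ consecutive values of $i$.

For (4), the gaps between the intervals $I_\sigma+i\pi$ are open and have length $\sigma$, so each contains at most one point $\theta_0+\sigma t$. Put $\nu(t)=i$ if $\theta_0+\sigma t\in I_\sigma+i\pi$; in this case $(-1)^{\nu(t)}(e-u)(t)>0$. Such points exist because $L>2d$, and so $e-u\not\equiv0$. If $\theta_0+\sigma t$ lies in the gap between the intervals of indices $i-1$ and $i$, let $\nu(t)$ be the least element of $\{i-1,i\}$ with $(-1)^{\nu(t)}(e-u)(t)\geq0$. Then $\nu$ is non-decreasing and $\nu(t+L)=\nu(t)+2d$. Every sign change of $e-u$ forces $\nu$ to increase, so $S(e-u)\leq2d$.
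\end{proof}

To pass to periodic sequences without enlarging the spectrum, we use Lewitan's periodization (see \cite{Hormander}).

\begin{lemma}\label{lem:periodic}
Let $x\in\ell^\infty(\Z)$. There exist $L$-periodic sequences $x_L$, converging pointwise to $x$ as $L\to\infty$, such that $\|\nabla^nx_L\|\leq\|\nabla^nx\|+O(1/L)$ for every fixed $n\geq0$. If $L$ is large and $\sigma L\in2\pi\Z$, then each of the spectral conditions in \eqref{eq:defB} and \eqref{eq:defF} passes from $x$ to $x_L$.
\end{lemma}

\begin{proof}
Let $\varphi(t)=\sin^2(\pi t)/(\pi t)^2$ and
\[
x_L(j)=\sum_{i\in\Z}\varphi\Big(\frac jL+i\Big)x(j+iL).
\]
The convergence and the norm estimates follow from $\varphi\geq0$, $\varphi(0)=1$, $\sum_i\varphi(t+i)=1$ and $\varphi'(t)=O((1+t^2)^{-1})$.

The Fourier transform of $\varphi$ is supported in $[-2\pi,2\pi]$. Hence the Fourier transform of the summable sequence $\varphi(j/L)x(j)$ is a continuous function supported within distance $2\pi/L$ of the spectrum of $x$. Its values on $(2\pi/L)\Z$ are, up to a constant factor, the Fourier coefficients of $x_L$. If $\sigma\in(2\pi/L)\Z$, then every point of this grid outside the prescribed closed arc is at distance at least $2\pi/L$ from it. By continuity, the corresponding coefficient is zero.
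\end{proof}

\subsection{The comparison principle}

\begin{proposition}\label{prop:comparison}
Suppose that $\sigma/\pi$ is rational. Let $H=\sum h_m\sin m\theta$ be a profile and let $k\geq1$.
\begin{enumerate}
\item If $H\geq1$ on $I_{\pi-\sigma}$, and $h_m=0$ whenever $|\lambda_m|>\lambda$, then $B_k(\sigma)\leq|\cD^kH(\pi/2)|$.
\item If $H\geq1$ on $I_\sigma$, and $h_m=0$ whenever $|\lambda_m|<\lambda$, then $F_k(\sigma)\leq|\cD^{-k}H(\pi/2)|$.
\item Let $n>k$. If $H\geq1$ on $I_{\pi-\sigma}$ and $\cD^nH\geq\lambda^n$ on $I_\sigma$, then
\[
\|x\|\leq1\ \text{ and }\ \|\nabla^nx\|\leq\lambda^n
\quad\Longrightarrow\quad\|\nabla^kx\|\leq|\cD^kH(\pi/2)|.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:periodic}, after multiplying $x_L$ by a factor that tends to $1$, it is enough to consider $L$-periodic sequences $x$ with $\sigma=2\pi d/L$. Taking the real part of a suitable unimodular multiple, we may assume that $x$ is real.

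We begin with (1) and (3). Let $x$ satisfy the relevant hypotheses, with $\|x\|\leq1$, and suppose that $\|\nabla^kx\|>|\cD^kH(\pi/2)|$. After a translation, $x$ is defined on $\Z+k/2$ and $|D^kx(0)|>|\cD^kH(\pi/2)|$. Replace $x(t)$ by $\frac12(x(t)+(-1)^kx(-t))$. This preserves the hypotheses and the value $D^kx(0)$, and it makes $D^kx$ even. Let
\[
e(t)=H\Big(\frac\pi2-\frac{k\pi}{2}+\sigma t\Big),\qquad t\in\Z+\frac k2 .
\]
By \eqref{eq:sampling}, the sequence $D^ke$ is even and $D^ke(0)=\cD^kH(\pi/2)$. Hence there exists $b\in(-1,1)$ such that the even sequence $y=D^k(e-bx)$ vanishes at $0$. Lemmas \ref{lem:Rolle} and \ref{lem:counts}(3) give $S(y)\geq S(e-bx)\geq2d$. In particular $y\not\equiv0$, and Lemma \ref{lem:Rolle} yields
\[
S(Dy)\geq2d+2.
\]
In case (1), the spectrum of $Dy$ lies in $[-\sigma,\sigma]$, which contradicts Lemma \ref{lem:counts}(1). In case (3), further applications of Lemma \ref{lem:Rolle} give $S(D^ne-bD^nx)\geq2d+2$. This contradicts Lemma \ref{lem:counts}(4) for the profile $\lambda^{-n}\cD^nH$.

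For (2), suppose that the spectrum of $x$ avoids $(-\sigma,\sigma)$, that $\|D^kx\|\leq1$, and that $|x(0)|>|\cD^{-k}H(\pi/2)|$. As before, we may take $x$ to be even on $\Z$. Let $e(t)=\cD^{-k}H(\pi/2+\sigma t)$, and choose $b\in(-1,1)$ such that $y=e-bx$ vanishes at $0$. By \eqref{eq:sampling} and Lemma \ref{lem:counts}(4), we have $S(D^ky)\leq2d$ and $y\not\equiv0$. The spectrum of $y$ avoids $(-\sigma,\sigma)$, so $S(y)\geq2d$ by Lemma \ref{lem:counts}(2). Now Lemma \ref{lem:Rolle} gives $S(D^ky)\geq2d+2$, a contradiction.
\end{proof}

\section{Cases of a bounded spectrum and of a spectral gap}\label{sec:spectral}

\subsection{Construction and properties of the extremal profile}
We first prove Proposition \ref{prop:positive}. When $\omega/\pi$ is rational, the numbers $m_l$ correspond to a set of roots of unity. The main observation is that these roots, suitably reordered, form a geometric progression. The polynomial that vanishes on them then satisfies the functional equation used in the classical proof of the $q$-binomial theorem.

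\begin{proof}[Proof of Proposition \ref{prop:positive}]
Suppose first that $\omega=\pi a/N$, where $0<a<N$ are coprime. Let $\eta=e^{i\pi/N}$ and consider
\[
Q(w)=\prod_{l=1}^{a-1}(1-\eta^{m_l}w)=\sum_{j=0}^{a-1}c_jw^j .
\]
We claim that every $c_j$ is positive. Choose an integer $u$ with $au\equiv-1\pmod N$, and let $q=\eta^{2u}$. Then $q$ is a primitive $N$-th root of unity and $q^a=\eta^{-2}$. Write $lN=ab_l+r_l$ with $0\leq r_l<a$, so that $m_l=2b_l+1$. As $l$ runs over $\{1,\dots,a-1\}$, so does $r_l$. Moreover, $b_l\equiv-uab_l\equiv ur_l\pmod N$. Therefore $\eta^{m_l}=\eta q^{r_l}$, and
\[
Q(w)=\prod_{r=1}^{a-1}(1-\eta q^rw).
\]
It follows that $(1-\eta qw)Q(qw)=(1-\eta^{-1}w)Q(w)$. Comparing coefficients, we get
\[
(q^j-1)c_j=(\eta q^j-\eta^{-1})c_{j-1}.
\]
Let $1\leq j\leq a-1$, and write $q^j=\eta^{2v}$ with $0\leq v<N$. Since $q^j$ is neither $1$ nor $q^a$, we have $1\leq v\leq N-2$. Thus
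\[
c_j=\frac{\sin(\pi(v+1)/N)}{\sin(\pi v/N)}\,c_{j-1},
\]
and both sines are positive. As $c_0=1$, the claim follows.

Consequently,
\[
f(z)=e^{-i\pi(a-1)z/(2N)}\,\frac{Q(e^{i\pi z/N})}{Q(1)}
=\prod_{l=1}^{a-1}\frac{\sin(\pi(z+m_l)/(2N))}{\sin(\pi m_l/(2N))}
\]
is the characteristic function of a probability measure on the points $(2j-a+1)\pi/(2N)$, $0\leq j<a$. These points lie in $[-\omega/2,\omega/2]$. We have $m_{a-l}=2N-m_l$ for $1\leq l<a$, and $m_{l+a}=m_l+2N$ for all $l$. Hence $f$ is even, and its zeros are simple and located at the points $\pm m_l$ with $a\nmid l$. Hadamard's factorization theorem gives
\begin{equation}\label{eq:f}
f(z)=\prod_{l\geq1,\ a\nmid l}\Big(1-\frac{z^2}{m_l^2}\Big).
\end{equation}

Now let $\omega\in(0,\pi)$ be arbitrary, and let $\pi a/N$ increase strictly to $\omega$ through reduced fractions. Then $a\to\infty$, and for each fixed $l$ the integer $\lfloor lN/a\rfloor$ eventually equals $\lfloor\pi l/\omega\rfloor$. Since $m_l\geq2l+1$ throughout, the products \eqref{eq:f} converge locally uniformly to $P_\omega$. Any weak limit of the corresponding measures has the required properties.
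\end{proof}

\begin{lemma}\label{lem:H}
Let $0<\omega<\pi$ and $h_m(\omega)=4P_\omega(m)/(\pi m)$.
\begin{enumerate}
\item If $|\sin(m\omega/2)|<\sin(\omega/2)$, then $h_m(\omega)=0$.
\item The numbers $g_m(\omega)=h_m(\omega)\sin(m\omega/2)$ are non-negative, their sum is $1$, and $|h_m(\omega)|\leq g_m(\omega)/\sin(\omega/2)$.
\item The function $H_\omega$ is a profile, $|H_\omega|\leq1$, and $H_\omega=1$ on $I_\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:P}, an odd integer $m$ equals $m_l$ if and only if
\begin{equation}\label{eq:zeros}
(m-1)\omega\leq2\pi l<(m+1)\omega .
\end{equation}
The hypothesis in (1) says that $|m\omega-2\pi l|<\omega$ for some integer $l$, which must be positive. This proves (1).

If $P_\omega(m)\neq0$, then no $l\geq1$ satisfies \eqref{eq:zeros}, so $m_l<m$ if and only if $2\pi l\leq m\omega$. Thus the product $P_\omega(m)$ has exactly $\lfloor m\omega/(2\pi)\rfloor$ negative factors, and it has the same sign as $\sin(m\omega/2)$. Hence $g_m\geq0$, and the bound for $|h_m|$ follows from (1).

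Let $V(\theta)=\int\operatorname{sgn}\sin(\theta-t)\,d\mu_\omega(t)$. By Proposition \ref{prop:positive}, we have $|V|\leq1$ and $V=1$ in the interior of $I_\omega$, and the Fourier series of $V$ is \eqref{eq:H}. The Fej\'er means of $V$ at $\omega/2$ are at most $1$. Since $g_m\geq0$, this gives $\sum g_m\leq1$, and so $\sum|h_m|<\infty$. Therefore $H_\omega$ is continuous and equals $V$ almost everywhere, which proves (3). Finally, $\sum g_m=H_\omega(\omega/2)=1$.
\end{proof}

\subsection{The sharp inequalities}

\begin{proof}[Proof of Theorems \ref{thm:Bernstein} and \ref{thm:Favard}]
By Lemma \ref{lem:H}(1), the profile $H_\sigma$ only contains harmonics with $|\lambda_m|\geq\lambda$. For odd $m$ we have $|\sin(m(\pi-\sigma)/2)|=|\cos(m\sigma/2)|$, so $H_{\pi-\sigma}$ only contains harmonics with $|\lambda_m|\leq\lambda$. The right-hand sides of \eqref{eq:B} and \eqref{eq:F} are
\[
\Sigma_B(\sigma)=\cD^kH_{\pi-\sigma}(\pi/2)
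\qquad\text{and}\qquad
\Sigma_F(\sigma)=\cD^{-k}H_\sigma(\pi/2),
\]
and both series converge absolutely.

We start with the lower bounds. The sequence $x$ in Theorem \ref{thm:Bernstein} has spectrum in $[-\sigma,\sigma]$ and satisfies $\|x\|\leq1$. By \eqref{eq:sampling}, we have $\nabla^kx(0)=\Sigma_B(\sigma)$. The sequence in Theorem \ref{thm:Favard} is $x(j)=\cD^{-k}H_\sigma(\pi/2+\sigma j)$. Its spectrum avoids $(-\sigma,\sigma)$, and $x(0)=\Sigma_F(\sigma)$. By \eqref{eq:sampling}, the terms of $\nabla^kx$ are values of $H_\sigma$, so $\|\nabla^kx\|\leq1$. Thus both theorems, including the statements about equality, will follow from
\begin{equation}\label{eq:upper}
B_k(\sigma)\leq\Sigma_B(\sigma)\qquad\text{and}\qquad F_k(\sigma)\leq\Sigma_F(\sigma).
\end{equation}

Suppose that $\sigma/\pi$ is rational. For every $A\geq0$, parts (1) and (2) of Proposition \ref{prop:comparison} apply to the profiles $H_{\pi-\sigma}+A\sin\theta$ and $H_\sigma+A\sin\theta$, respectively. They give
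\[
0<B_k(\sigma)\leq|\Sigma_B(\sigma)+A\lambda^k|
\qquad\text{and}\qquad
0<F_k(\sigma)\leq|\Sigma_F(\sigma)+A\lambda^{-k}|.
\]
Since the right-hand sides vanish for no $A\geq0$, both $\Sigma_B(\sigma)$ and $\Sigma_F(\sigma)$ are positive. The choice $A=0$ proves \eqref{eq:upper}.

Suppose now that $\sigma/\pi$ is irrational. The function $B_k$ is non-decreasing and $F_k$ is non-increasing. By the rational case, it suffices to show that $\Sigma_B(\sigma')\to\Sigma_B(\sigma)$ as $\sigma'\downarrow\sigma$, and that $\Sigma_F(\sigma')\to\Sigma_F(\sigma)$ as $\sigma'\uparrow\sigma$. In both cases the parameter $\omega'$ of the profile increases to a limit $\omega$. As in the proof of Proposition \ref{prop:positive}, we have $h_m(\omega')\to h_m(\omega)$ for each $m$. Since $\lambda_m\neq0$, the series converge term by term.

It remains to control the tails. Given $\varepsilon>0$, choose $M$ with $\sum_{m\leq M}g_m(\omega)>1-\varepsilon$. The same inequality holds for $\omega'$ close to $\omega$, and then Lemma \ref{lem:H}(2) gives
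\[
\sum_{m>M}|h_m(\omega')|\leq\frac{\varepsilon}{\sin(\omega'/2)}.
\]
The remaining factors in the nonzero terms are bounded by $2^k$ in $\Sigma_B(\sigma')$ and by $(2\sin(\sigma'/2))^{-k}$ in $\Sigma_F(\sigma')$. Hence the tails are uniformly small, and \eqref{eq:upper} follows.
\end{proof}

\begin{proof}[Proof of Remark \ref{rem:asymptotics}]
If $\sigma/\pi$ is irrational, then $|\lambda_m|\neq\lambda$ for $m\geq3$. The two asymptotic formulas follow from \eqref{eq:B} and \eqref{eq:F} by dominated convergence. By the Rayleigh--Beatty theorem, the sequences $\lfloor\pi l/\sigma\rfloor$ and $\lfloor\pi l/(\pi-\sigma)\rfloor$, $l\geq1$, partition the positive integers. Wallis's product then gives
\[
P_\sigma(1)P_{\pi-\sigma}(1)=\prod_{j=1}^\infty\Big(1-\frac{1}{(2j+1)^2}\Big)=\frac\pi4,
\]
which proves the last assertion.
\end{proof}

\section{Case of an intermediate difference}\label{sec:Kolmogorov}

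In this section we prove Theorem \ref{thm:Kolmogorov} by means of Proposition \ref{prop:comparison}(3). Here the profile does not have to be extremal, but we need one for each value of $\sigma$. When $\sigma$ is far from $\pi/2$, we use the following polynomials. They come from Hermite interpolation, as is customary in one-sided approximation (compare \cite{Vaaler}).

\begin{lemma}\label{lem:GN}
Let $N\geq4$ and $\gamma=\pi/(2N)$. For odd $m<2N$, put
\[
J_m=1-\frac1{2N}\Big(m-\frac{\sin2m\gamma}{\sin2\gamma}\Big),
\qquad p_m=\frac{2J_m}{N\sin m\gamma}.
\]
Then
\begin{equation}\label{eq:J}
J_1=1,\qquad J_m+J_{2N-m}=1,\qquad J_m-J_{m+2}=\frac2N\sin^2((m+1)\gamma).
\end{equation}
The profile $G_N(\theta)=\sum p_m\sin m\theta$ has non-negative coefficients and degree at most $2N-3$, and $G_N\geq1$ on $I_{\pi/N}$.
\end{lemma}

\begin{proof}
The identities \eqref{eq:J} follow from the definition. They show that $J_m$ decreases from $J_1=1$ to $J_{2N-1}=0$.

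Let $\theta_i=(2i+1)\gamma$ for $0\leq i<N$. Replacing $m$ by $2N-m$ preserves $\sin m\theta_i$ and changes the sign of $\cos m\theta_i$. Also, $\sum_m\cos2vm\gamma=0$ for integers $0<|v|<N$, where the sum runs over the odd $m<2N$. Pairing $m$ with $2N-m$, we obtain
\[
G_N(\theta_i)=\frac1N\sum_m\frac{\sin m\theta_i}{\sin m\gamma}
=\frac1N\sum_m\sum_{|v|\leq i}\cos2vm\gamma=1 .
\]
Since $mJ_m-(2N-m)J_{2N-m}=\sin2m\gamma/\sin2\gamma$, the same pairing gives
\[
G_N'(\theta_i)=\frac{1}{N\sin2\gamma}\sum_m\big(\cos2im\gamma+\cos2(i+1)m\gamma\big).
\]
This is positive for $i=0$ and zero for $1\leq i\leq N-2$. By Rolle's theorem, $G_N'$ has $N-1$ further zeros between consecutive nodes. As $G_N'$ is a polynomial of degree at most $2N-3$ in $\cos\theta$, these $2N-3$ zeros are simple and there are no others in $(0,\pi)$. Therefore $G_N$ first increases and then decreases on each interval $[\theta_i,\theta_{i+1}]$. Hence $G_N\geq1$ on $[\theta_0,\theta_{N-1}]=I_{\pi/N}$.
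\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Kolmogorov}]
The sequence $x=(\dots,1,1,-1,-1,\dots)$ satisfies $\|\nabla^jx\|=2^{\lceil j/2\rceil}$ for all $j\geq0$. This gives $C(n,k)\geq\sqrt2$ when $n$ is even and $k$ is odd.

For the upper bound, let $\|x\|=1$. Since $\|\nabla^jx\|\leq2^j$ for all $j$, we may assume that $\|\nabla^nx\|<2^n$. By density, it suffices to prove that
\begin{equation}\label{eq:goal}
\|\nabla^nx\|\leq\lambda^n\quad\Longrightarrow\quad\|\nabla^kx\|\leq\sqrt2\,\lambda^k
\end{equation}
whenever $\lambda=2\sin(\sigma/2)$ with $\sigma/\pi\in(0,1)$ rational and $\sigma\neq\pi/2$. Put
\[
\omega=\min\{\sigma,\pi-\sigma\},\qquad s=\sin\frac\omega2,\qquad c=\cos\frac\omega2,
\]
and define
\[
\begin{aligned}
\kappa&=n-k, & r_m&=\frac{\lambda}{|\lambda_m|}=\frac{s}{|\sin(m\omega/2)|} &&\text{if }\sigma<\pi/2,\\
\kappa&=k, & r_m&=\frac{|\lambda_m|}{\lambda}=\frac{|\cos(m\omega/2)|}{c} &&\text{if }\sigma>\pi/2.
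\end{aligned}
\]
If $\sigma>\pi/2$, then $\lambda=2c$, and the bound $\|\nabla^kx\|\leq2^k$ gives \eqref{eq:goal} unless
\begin{equation}\label{eq:ck}
c^k<2^{-1/2}.
\end{equation}
So we assume \eqref{eq:ck} when $\sigma>\pi/2$. This excludes $k=1$, because $c>2^{-1/2}$. Thus $3\leq\kappa<n$ on both sides of $\pi/2$.

We shall find a profile $G=\sum p_m\sin m\theta$ with finitely many terms, with $p_1>0$, and with $r_m\leq1$ whenever $p_m\neq0$, such that
\begin{equation}\label{eq:star}
p_1+E_\kappa\leq\sqrt2\,\min\Big\{\min_{I_\omega}G,\ p_1c-E_n\Big\},
\qquad\text{where }E_j=\sum_{m\geq3,\ p_m\neq0}|p_m|\,r_m^j .
\end{equation}
Let us check that this implies \eqref{eq:goal}. Scale $G$ so that the outer minimum in \eqref{eq:star} equals $1$. Let $\widetilde G=\lambda^n\cD^{-n}G$ if $\sigma<\pi/2$, and $\widetilde G=\lambda^{-n}\cD^nG$ if $\sigma>\pi/2$. Then $G\geq1$ on $I_\omega$, and $\widetilde G\geq p_1c-E_n\geq1$ on $I_{\pi-\omega}$. Hence Proposition \ref{prop:comparison}(3) applies, with $H=\widetilde G$ if $\sigma<\pi/2$ and $H=G$ if $\sigma>\pi/2$. It gives
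\[
\|\nabla^kx\|\leq|\cD^kH(\pi/2)|\leq\lambda^k(p_1+E_\kappa)\leq\sqrt2\,\lambda^k .
\]
We construct $G$ separately in three ranges of $\omega$.

\medskip\noindent
\emph{Case 1: $3\pi/7\leq\omega<\pi/2$.} Write $\omega=\pi/2-\varepsilon$, so that $0<\varepsilon\leq\pi/14$. Let $m$ be the largest integer with $m\equiv3\pmod4$ and $\phi:=m\varepsilon\leq\pi/2$. Then $m\geq7$ and $\phi>\frac{m}{m+4}\cdot\frac\pi2\geq\frac{7\pi}{22}$. Hence $R:=\sqrt{1+\sin\phi}>1.3569$. Since $\cos m\omega=-\sin\phi$, the number $r_m^2$ equals
\[
\frac{1-\sin\varepsilon}{1+\sin\phi}\qquad\text{or}\qquad\frac{1-\sin\phi}{1+\sin\varepsilon},
\]
and both are at most $R^{-2}$. Take
\[
G(\theta)=\sin\theta+\frac{5\varepsilon}{9}\cos y,\qquad y=m\Big(\theta-\frac\pi4\Big)+\frac\pi4 .
\]
This is a profile, because $\cos y=\pm\sin m\theta$. As $\kappa\geq3$ and $n\geq6$, we have $E_\kappa\leq0.223\,\varepsilon$ and $E_n\leq0.09\,\varepsilon$. We use the estimate
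\begin{equation}\label{eq:sine}
\sqrt2\sin\Big(\frac\pi4+u\Big)\geq1+u-\frac{u^2}{2}-\frac{u^3}{6}\geq1+0.85\,u
\qquad(0\leq u\leq0.27).
\end{equation}
With $u=\varepsilon/2$, it gives $\sqrt2(c-E_n)\geq1+(0.425-0.128)\varepsilon>1+E_\kappa$.

By the symmetry of $G$, it remains to prove that $\sqrt2\,G\geq1+0.223\,\varepsilon$ on $[\omega/2,\pi/2]$. At $\theta=\omega/2$ we have $y=\pi/4-\phi/2\geq0$, and
\[
\sqrt2\,G\Big(\frac\omega2\Big)=\cos\frac\varepsilon2-\sin\frac\varepsilon2+\frac{5\varepsilon}{9}R
\geq1+\Big(\frac{5R}{9}-\frac12-\frac\varepsilon8\Big)\varepsilon\geq1+0.225\,\varepsilon .
\]
Next, let $y\geq\pi/2$. The sine is increasing on $[0,\pi/2]$, and we have $m\geq7$ and $5\sqrt2\,m\varepsilon/9<1.235$. So \eqref{eq:sine} yields
\[
m\big(\sqrt2\,G(\theta)-1\big)\geq0.85\min\Big\{y-\frac\pi4,\,1.89\Big\}+1.235\min\{\cos y,0\}.
\]
If $y\geq\pi/4+1.89$, the right-hand side exceeds $0.37$. If $\pi/2\leq y\leq\pi/4+1.89$, the cosine is convex and lies above its tangent at $3\pi/4$. The right-hand side is then at least
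\[
0.85\Big(y-\frac\pi4\Big)-0.874\Big(1+y-\frac{3\pi}{4}\Big)>0.45 .
\]
Thus $\sqrt2\,G\geq1+0.37/m\geq1+0.235\,\varepsilon$ for $y\geq\pi/2$. On the remaining interval $\pi/4-\phi/2\leq y\leq\pi/2$, the function $G$ is concave, and we have already checked both endpoints. This proves \eqref{eq:star}.

\medskip\noindent
\emph{Case 2: $11\pi/36\leq\omega\leq3\pi/7$.} Here $0.46<s<0.63$. Let $\rho=3-4s^2=1+2\cos\omega$, so that $1.44<\rho<2.15$. The number $r_3$ equals $1/\rho$ or $|\rho-2|$, and both are at most $1/\rho$. Take
\[
G(\theta)=\sin\theta+\beta\sin3\theta,\qquad\beta=(1+2s)^{-2}.
\]
As a function of $\sin\theta\in[s,1]$, $G$ is concave and equals $1-\beta$ at both endpoints. Hence $\min_{I_\omega}G=1-\beta$. Since $E_\kappa\leq\beta\rho^{-3}$ and $E_n\leq\beta\rho^{-6}$, condition \eqref{eq:star} follows from the two inequalities
\[
\sqrt2+\rho^{-3}\leq(\sqrt2-1)(1+2s)^2
\qquad\text{and}\qquad
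\beta\rho^{-3}\big(1+\sqrt2\,\rho^{-3}\big)\leq\sqrt2\,c-1 .
\]
In the first one, the left side is convex and the right side is concave as a function of $s^2$, so it suffices to check the endpoints. The two sides are $1.515\ldots$ and $1.532\ldots$ at $\omega=11\pi/36$, and they are $1.745\ldots$ and $2.091\ldots$ at $\omega=3\pi/7$.

In the second one, the right side decreases with $s$. The left side increases, because the logarithmic derivative of $\beta\rho^{-3}$ is $24s/\rho-4/(1+2s)>0$. So it suffices to check $\omega=3\pi/7$, where the two sides are $0.096\ldots$ and $0.105\ldots$.

\medskip\noindent
\emph{Case 3: $0<\omega\leq11\pi/36$.} Choose $N\geq4$ with $\pi/N\leq\omega<\pi/(N-1)$, and take $G=G_N$ from Lemma \ref{lem:GN}. Then $G\geq1$ on $I_\omega$. For odd $m\leq2N-3$, let $l=\min\{m,2N-2-m\}$. Then $l$ is odd, $l\leq N-1$, and $l\omega\leq m\omega\leq2\pi-l\omega$. Therefore
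\begin{equation}\label{eq:fold}
r_m\leq r_l\leq1 .
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
E_\kappa<0.12\qquad\text{and}\qquad p_1+E_\kappa<\sqrt2 .
\end{equation}
This implies \eqref{eq:star}. Indeed, $p_1>4/\pi$, $c>0.887$ and $E_n\leq E_\kappa$, so that $p_1c-E_n>1$.

If $N=4$, then $p_1<1.3066$, $p_3<0.406$ and $p_5<0.1354$. On the range $\pi/4\leq\omega\leq11\pi/36$, both expressions for $r_3$ decrease and both expressions for $r_5$ increase. Evaluating at the endpoints gives $r_3\leq\sqrt2-1$ and $r_5<0.832$. Hence
\[
E_\kappa\leq0.406\cdot0.0711+0.1354\cdot0.576<0.107,
\]
and \eqref{eq:claim} holds.

Now let $N\geq5$, and let $l$ be odd with $3\leq l\leq N-1$. If $\sigma<\pi/2$, then $r_3=(1+2\cos\omega)^{-1}$ and $r_l\leq\pi/(2l)$. If $\sigma>\pi/2$, then $\cos(l\omega/2)\leq c^{l^2}$, because $-v^{-2}\log\cos v$ is increasing on $(0,\pi/2)$. In that case \eqref{eq:ck} gives $r_l^\kappa\leq2^{-(l^2-1)/2}$. On both sides of $\pi/2$ we conclude that
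\[
r_3^\kappa<0.0711\quad(N=5),\qquad
r_3^\kappa\leq\frac1{16}\quad(N\geq6),\qquad
r_l^\kappa\leq\Big(\frac{\pi}{2l}\Big)^3\quad(l\geq5).
\]

If $N=5$, then $p_1<1.295$, $p_3+p_5<0.627$ and $p_7<0.069$. By \eqref{eq:fold}, we get $E_\kappa\leq0.627\cdot0.0711+0.069<0.114$, and \eqref{eq:claim} holds.

If $N\geq6$, then $p_1<1.288$ and
\[
p_{2N-3}=\frac{4\sin^22\gamma}{N^2\sin3\gamma}\leq\frac{1}{36\sin(\pi/4)}<0.0393 .
\]
For $3\leq l\leq N-1$ we have $\sin(l+2)\gamma\geq\sin l\gamma\geq l/N$. So \eqref{eq:J} gives
\[
p_l+p_{2N-2-l}=\frac2N\Big(\frac{J_l}{\sin l\gamma}+\frac{1-J_{l+2}}{\sin(l+2)\gamma}\Big)
\leq\frac2l\Big(1+\frac2N\Big)\leq\frac{8}{3l}.
\]
Together with \eqref{eq:fold} and $\sum_{l\text{ odd}}l^{-4}=\pi^4/96$, this yields
\[
E_\kappa\leq0.0393+\frac1{18}+\frac{\pi^3}{3}\Big(\frac{\pi^4}{96}-1-\frac1{81}\Big)<0.12 .
\]
Hence \eqref{eq:claim} holds for every $N\geq4$, and the theorem is proved.
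\end{proof}

\section{Relation between sequences and isometries}\label{sec:operators}

We finish by transferring the inequalities to Banach spaces. As in \cite{CK}, we apply a linear functional to an orbit.

\begin{proof}[Proof of Theorem \ref{thm:operators}]
Let $v\in E$, let $\psi\in E^*$ have norm $1$, and put $x(j)=\psi(T^jv)$. For every $i\geq0$,
\[
\nabla^ix(0)=\psi\big((T-I)^iv\big)\qquad\text{and}\qquad\|\nabla^ix\|\leq\|(T-I)^iv\| .
\]
For $0<r<1$, we have
\[
\sum_{j\in\Z}r^{|j|}x(j)e^{-ij\xi}
=(1-r^2)\,\psi\Big((I-re^{-i\xi}T)^{-1}(I-re^{i\xi}T^{-1})^{-1}v\Big).
\]
As $r\to1$, the right-hand side tends to zero locally uniformly on the set of $\xi$ for which $e^{i\xi}$ is outside the spectrum of $T$. Hence the spectrum of $x$ avoids this set. We apply Theorem \ref{thm:Bernstein}, \ref{thm:Favard} or \ref{thm:Kolmogorov} to $x$ and take the supremum over $\psi$. This proves the three inequalities.

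To attain the constant in (3), take the shift on $\ell^\infty(\Z)$. For (1) and (2), let $T$ be the shift on the closed subspace of $\ell^\infty(\Z)$ formed by the sequences with spectrum in the given arc. If $z\in\mathbb{C}$ lies outside this arc, then $(e^{i\xi}-z)^{-1}$ agrees near the arc with a smooth periodic function. The associated convolution operator has a summable kernel and inverts $T-zI$ on the subspace. Thus the spectrum of $T$ lies in the arc, and the extremal sequences of Theorems \ref{thm:Bernstein} and \ref{thm:Favard} give equality.
\end{proof}

\end{document}
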